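\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\acl}{\operatorname{acl}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\gr}{\operatorname{Graph}}
\newcommand{\dpr}{\operatorname{dp-rk}}
\newcommand{\tto}{\rightrightarrows}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}

\title{Tame topology without a uniform structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider structures with a definable Hausdorff topology, without isolated points, in which infinite definable subsets of the home sort have interior. We prove that the dimension of the frontier of any nonempty definable set is less than the dp-rank of the set. For dp-minimal structures this removes the uniform structure from the frontier inequality of Simon and Walsberg. Under NIP we show that definable functions generically have closed graph and that definable sets are constructible. Generic continuity can fail for every choice of topology, even on a dp-minimal structure.
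\end{abstract}
\maketitle

Simon and Walsberg \cite{SW} proved four tameness theorems for a dp-minimal structure $M$ carrying a definable uniform structure, assuming that $M$ has no isolated points and that infinite definable subsets of $M$ have interior. The natural notions of dimension agree, definable functions are generically continuous, definable sets decompose into graphs of continuous correspondences, and the frontier inequality $\dim\partial X<\dim X$ holds. In this paper we determine what becomes of these theorems when the uniform structure is replaced by an arbitrary definable Hausdorff topology.

This is the t-minimal setting of Mathews \cite{Mat}. Johnson \cite{Joh24} has shown that a dimension theory exists there, and that dimension equals dp-rank in the dp-minimal case. Our main results, for a t-minimal theory $T$, are the following.
\begin{enumerate}
\item Every nonempty definable set $X$ satisfies $\dim\partial X<\dpr X$. In particular the frontier inequality holds whenever $M$ is dp-minimal (Theorem~\ref{th:frontier}).
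\item If $T$ is NIP, then a definable correspondence on an open set has closed graph over a dense open subset. Every definable set is a finite disjoint union of such graphs, and so is a boolean combination of definable open sets (Propositions~\ref{prop:closed} and~\ref{prop:cells}).
\item If $T$ is one-sorted and $\acl$ satisfies exchange, then the frontier inequality and the conclusions of (2) hold without NIP.
\item Continuity cannot replace closedness in (2), even if $T$ is dp-minimal and we are free to change the topology (Proposition~\ref{prop:tree}). The NIP assumption in (2) cannot be omitted (Proposition~\ref{prop:ip}).
\end{enumerate}

Earlier work mostly retains the uniform structure and weakens dp-minimality. A t-minimal theory whose topology comes from a definable uniform structure is called visceral. Dolich and Goodrick \cite{DG} and Johnson \cite{Joh24} proved generic continuity and cell decomposition for visceral theories. Johnson also proved the frontier inequality for visceral theories with exchange, and gave visceral examples in which $\dim X=1$ and $\dim\partial X$ is arbitrarily large \cite[Theorem 1.10]{Joh24}. So $\dpr X$ cannot be replaced by $\dim X$ in (1). Most of the results of \cite{Joh24} extend to t-minimal theories in which generic continuity is assumed, or is derived from the independent neighborhoods property of Castle and Hasson; see \cite{CHJ} and \cite[Section 4]{Joh26}. We make neither assumption. And\'ujar Guerrero \cite{AG} has obtained constructibility theorems for certain $\mathrm{NTP}_2$ structures, again in the presence of a uniform structure.

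It follows from (1) that the frontier inequality holds in every weakly o-minimal theory of a dense order without endpoints. This was obtained in \cite{SW} for expansions of ordered groups. As for (4), Johnson observed that $x\mapsto -x$ is nowhere continuous for the Sorgenfrey topology on a real closed field \cite[Remark 1.16]{Joh24}. He later showed that in any t-minimal expansion of a field the topology can be replaced by a visceral one \cite{Joh26}. Our example shows that no such repair exists in general.

The proof of (1) follows \cite[Proposition 4.3]{SW} in adding one row to an ict-pattern. There the extra row measures distance to the frontier, which has no meaning here. We build it instead from Proposition~\ref{prop:sep}, which separates two points by open sets without destroying the genericity of a given tuple. That proposition can be seen as a weak form of the independent neighborhoods property which comes for free from NIP.

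\section{Conventions and Assumptions}

We fix a complete theory $T$ in a possibly multi-sorted language $L$, and a monster model $\cM$ with home sort $M$. The letters $A,B$ denote small sets of parameters, and sets of size $|L|^+$ are small. Definable sets may use parameters. We fix a $\emptyset$-definable family $\cB$ of subsets of $M$ which is a basis for a Hausdorff topology, and give $M^n$ the product topology. Our standing assumption is that $T$ is \textbf{t-minimal}:
\begin{enumerate}
\item no point of $M$ is isolated;
\item (\textbf{Inf}): the interior of an infinite definable subset of $M$ is nonempty.
\end{enumerate}
The setting of \cite{SW} is a special case, with $\cB$ the family of interiors of balls. By saturation, \emph{the intersection of a small family of neighborhoods of a point is a neighborhood of that point}. We use this constantly. For $U\in\cB$ we write $BU$ for $B$ together with a parameter tuple for $U$. The \textbf{frontier} of $X$ is $\partial X=\cl(X)\setminus X$.

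An \textbf{ict-pattern} of depth $n$ in a type-definable set $X$ consists of $n$ sequences $(E_{i,j})_{j<\omega}$, $i<n$, each uniformly definable, such that for every $\eta\in\omega^n$ some $a\in X$ satisfies
\[ a\in E_{i,j}\iff j=\eta(i)\qquad\text{for all } i<n,\ j<\omega. \]
The \textbf{dp-rank} $\dpr X$ is the supremum of these depths, and $\dpr(a/A)$ is the dp-rank of the set of realizations of $\tp(a/A)$. We call $M$ \textbf{dp-minimal} if $\dpr M=1$. We use the following standard facts; see \cite[Chapter 4]{Guide} and \cite{KOU}.
\begin{itemize}
\item If $X$ is $A$-definable then $\dpr X=\sup_{a\in X}\dpr(a/A)$.
\item If $b\in\acl(Aa)$ then $\dpr(b/A)\le\dpr(a/A)$.
\item $\dpr M^l\le l\cdot\dpr M$.
\end{itemize}
If $\cB$ shatters arbitrarily large finite subsets of a definable $O\subseteq M$, then $\dpr O$ is infinite. Indeed, saturation gives points $y_\eta\in O$, $\eta\in\omega^n$, and $U_{i,j}\in\cB$ with $y_\eta\in U_{i,j}$ exactly when $j=\eta(i)$.

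Some results require one of two further hypotheses, which will always be mentioned explicitly.
\begin{itemize}
\item[(\textbf{VC})] The family $\cB$ has finite VC-dimension.
\item[(\textbf{Ex})] The theory $T$ is one-sorted and $\acl$ satisfies exchange.
\end{itemize}
Note that (\textbf{VC}) holds if $T$ is NIP or $\dpr M$ is finite.

A \textbf{correspondence} $f:E\tto M^k$ assigns a nonempty finite set $f(u)\subseteq M^k$ to each $u\in E$, in such a way that $\gr(f)=\{(u,s):s\in f(u)\}$ is definable. It is an \textbf{$m$-correspondence} if every $f(u)$ has size $m$.

\section{Generic Tuples and Dimension}

We say that $c\in M^l$ is \textbf{generic} over $B$ if no coordinate of $c$ is algebraic over $B$ and the other coordinates. A \textbf{grid} is a product $I_1\times\dots\times I_l$ of countably infinite subsets of $M$. By convention the empty tuple is generic and $M^0$ is a grid. Every nonempty open set contains a grid.

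The first two lemmas belong to Johnson's dimension theory \cite[Section 2]{Joh24}. We include proofs, as he works with one sort.

\begin{Lem}\label{lem:grid}
\leavevmode
\begin{enumerate}
\item A set which is type-definable over $B$ and contains a grid contains a tuple generic over $B$.
\item If $c$ is generic over $B$, then the realizations of $\tp(c/B)$ form a neighborhood of $c$. In particular, if $Y$ is $B$-definable and $c\in\cl(Y)$, then $c\in Y$.
\end{enumerate}
\end{Lem}

\begin{proof}
(1) By Ramsey's theorem and compactness, the set contains a product of nonconstant mutually $B$-indiscernible sequences. Any point of this product is generic over $B$.

(2) We use induction on the length $l$ of $c$. It is enough to show that every $B$-definable $Y\ni c$ has interior. Applying this to $Y\setminus\Int(Y)$ then gives $c\in\Int(Y)$, and we intersect over all $Y$. For $l=1$ this is (\textbf{Inf}).

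Let $l>1$ and $c=(x,t)$ with $t\in M$. By induction there is a grid $G$ of realizations of $\tp(x/Bt)$. The fiber $Y_x$ is a neighborhood of $t$ by the case $l=1$, and hence so is $Y_{x'}$ for every $x'\in G$. Thus $G\times V\subseteq Y$ for some $V\in\cB$ containing $t$. The definable set $\{x':\{x'\}\times V\subseteq Y\}$ contains $G$, so it has interior by (1) and induction. Therefore $Y$ has interior.
\end{proof}

\begin{Lem}\label{lem:swap}
Let $s,t\in M$ be interalgebraic over $Bx$. If $(x,t)$ is generic over $B$, then so is $(x,s)$.
\end{Lem}

\begin{proof}
Clearly $s\notin\acl(Bx)$. Suppose that a coordinate $w$ of $x$ lies in $\acl(B_0s)$, where $B_0$ consists of $B$ and the other coordinates of $x$. Let $W=\varphi(s,M)$ be the finite set of conjugates of $w$ over $B_0s$, with $\varphi$ over $B_0$.

For $w'\in W$ we have $s\notin\acl(B_0w')$, so $\varphi(M,w')$ is a neighborhood of $s$. Also $s\notin\acl(B_0t)$, since $w\notin\acl(B_0t)$. Hence there are infinitely many $s'\equiv_{B_0t}s$ with $W\subseteq\varphi(s',M)$, and counting gives $\varphi(s',M)=W$. An automorphism over $B_0t$ taking $s$ to such an $s'$ therefore takes $w$ into $W$. As $s\in\acl(B_0tw)$ and $W$ is finite, there are only finitely many such $s'$, a contradiction.
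\end{proof}

The next lemma allows us to name points arbitrarily close to a coordinate of a generic tuple.

\begin{Lem}\label{lem:near}
Let $(x,s)\in M^{l-1}\times M$ be generic over $B$, and let $V$ be a neighborhood of $s$. Then $(x,s)$ is generic over $By$ for some $y\in V$.
\end{Lem}

\begin{proof}
We may take $V$ definable. Suppose that there is no such $y$. By compactness there is a formula $\psi$ over $B$ such that $\psi(x,s,y)$ holds for all $y\in V$, and such that for each $y\in M$ the set $\psi(M^l,y)$ contains no tuple generic over $By$. By Lemma~\ref{lem:grid}, no $\psi(M^l,y)$ contains a grid.

The set of $(x',s')$ for which $\psi(x',s',M)$ is a neighborhood of $s'$ is $B$-definable and contains $(x,s)$. So it contains $G\times V_0$ for some grid $G\subseteq M^{l-1}$ and nonempty $V_0\in\cB$. Inductively choose $s_n\in V_n\setminus\{s_0,\dots,s_{n-1}\}$ and $V_{n+1}\in\cB$ with
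\[ s_n\in V_{n+1}\subseteq V_n\cap\bigcap_{x'\in G}\psi(x',s_n,M). \]
By saturation some $y$ lies in every $V_n$. Then $\psi(M^l,y)$ contains the grid $G\times\{s_n:n<\omega\}$, a contradiction.
\end{proof}

Let $\dim(a/A)$ be the least length of a subtuple $c$ of $a$ with $a\in\acl(Ac)$. A subtuple of this least length is generic over $A$. For $A$-definable $X\subseteq M^n$ put
\[ \dim X=\max_{a\in X}\dim(a/A),\qquad \dim\emptyset=-\infty. \]
Johnson proved that this does not depend on $A$. We do not need this fact, as our statements hold with dimension computed over any $A$ over which the sets involved are defined.

Suppose that $M$ is dp-minimal and $c\in M^l$ is generic over $A$. A grid of realizations of $\tp(c/A)$ yields an ict-pattern of depth $l$, so $\dpr(c/A)=l$. It follows that $\dim X=\dpr X$. By Lemma~\ref{lem:grid}, this is also the largest $l$ such that some coordinate projection of $X$ to $M^l$ has interior, so it is definable in families. This recovers \cite[Proposition 2.4]{SW} and its extension in \cite{Joh24}.

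\section{Separation and Closed Graphs}

\subsection{Separation}
Two points can always be separated by basic open sets, but the parameters of those sets may make the points algebraic, as happens with a Sorgenfrey interval $[s,b)$. We show that such a loss can be avoided.

\begin{Prop}\label{prop:sep}
Let $c\in M^l$ be generic over $B$. Assume \textup{(\textbf{VC})}, or \textup{(\textbf{Ex})}, or that $\dpr(c/B)$ is finite. Let $s,z\in M^k$ be distinct, with $s\in\acl(Bc)$. Then there are a small $B'\supseteq B$ over which $c$ is generic, and disjoint $B'$-definable open sets $D,D'\subseteq M^{l+k}$, with $(c,s)\in D$ and $(c,z)\in D'$.
\end{Prop}

\begin{proof}
Passing to a coordinate in which $s$ and $z$ differ, we assume $k=1$. Call a small $B'\supseteq B$ \textbf{admissible} if $c$ is generic over $B'$. We may replace $B$ by an admissible set at any time.

We begin with an observation. Let $u$ be a tuple such that a small $B'\supseteq B$ is admissible exactly when $u$ is generic over $B'$. For $U\in\cB$ put
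\[ Y_U=\{u' : u's'z'\equiv_B usz \text{ for some } s'\in U \text{ and } z'\notin\cl(U)\}. \]
This set is type-definable over $BU$. \emph{If some $Y_U$ contains a grid, we are done.} Indeed, take $u'\in Y_U$ generic over $BU$, with witnesses $s',z'$. An automorphism over $B$ taking $u's'z'$ to $usz$ takes $U$ to some $U^*$ with $BU^*$ admissible. We put $D=M^l\times U^*$ and $D'=M^l\times(M\setminus\cl(U^*))$.

\smallskip
\emph{Case 1: $c$ is generic over $Bs$.} Let $G$ be a grid of realizations of $\tp(c/Bs)$. For $c'\in G$ choose $z_{c'}$ with $c'z_{c'}\equiv_{Bs}cz$. The countably many points $z_{c'}$ differ from $s$, so there is $U\in\cB$ containing $s$ whose closure contains none of them. With $u=c$ we have $G\subseteq Y_U$.

\smallskip
If Case 1 fails, then after reordering $c=(x,t)$ with $t\in\acl(Bxs)$. So $s$ and $t$ are interalgebraic over $Bx$. By Lemma~\ref{lem:swap}, $B'$ is admissible exactly when $(x,s)$ is generic over $B'$.

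\smallskip
\emph{Case 2: $s\notin\acl(Bxz)$.} Let $G$ be a grid of realizations of $\tp(x/Bs)$. For $x'\in G$ choose $z_{x'}$ with $x'z_{x'}\equiv_{Bs}xz$. Again choose $U\in\cB$ containing $s$ whose closure contains no $z_{x'}$. Since $s\notin\acl(Bx'z_{x'})$, the realizations of $\tp(s/Bx'z_{x'})$ form a neighborhood of $s$. Let $V\subseteq U$ be an open neighborhood of $s$ contained in all of these. With $u=(x,s)$ we have $G\times V\subseteq Y_U$.

\smallskip
\emph{Case 3: $s\in\acl(Bxz)$.} We first arrange that there is a subtuple $x_0$ of $x$ such that $s\in\acl(Bx_0z)$ and $(x_0,z)$ is generic over every admissible set.

Under (\textbf{Ex}), $s$ and $z$ are interalgebraic over $Bx$, and we take $x_0=x$. Otherwise choose an admissible $B_1$ and a subtuple $x_0$ of $x$ with $s\in\acl(B_1x_0z)$, making $x_0$ as short as possible, and replace $B$ by $B_1$. Let $B'$ be admissible. Then $z\notin\acl(B'x_0)$, because $s\notin\acl(B'x_0)$. By minimality, no coordinate of $x_0$ is algebraic over $B'z$ and the other coordinates of $x_0$. So $(x_0,z)$ is generic over $B'$.

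Suppose that for some admissible $B'$ there is a $B'$-definable set $Z$ containing $(x_0,s)$ but not $(x_0,z)$. Both tuples are generic over $B'$, so they lie in the interior of $Z$ and of its complement, respectively. The preimages of these interiors in $M^{l+1}$ serve as $D$ and $D'$. It therefore remains to derive a contradiction from the assumption
\begin{equation}\tag{$*$}
s\equiv_{B'x_0}z\quad\text{for every admissible } B'.
\end{equation}

Assume first that (\textbf{VC}) holds or $\dpr(c/B)$ is finite. Let $O\in\cB$ be a neighborhood of $s$ consisting of realizations of $\tp(s/B)$. Then $\dpr O\le\dpr(c/B)$, so under either assumption the finite subsets of $O$ shattered by $\cB$ have bounded size.

As $s\in\acl(Bx_0z)$ and $s\ne z$, there is a $Bx_0$-definable family $(h(v))_{v\in M}$ of finite subsets of $M$ with $s\in h(z)$ and $v\notin h(v)$ for all $v$. Put
\[ \cF_v=\{U\in\cB : v\in U \text{ and } \cl(U)\cap h(v)=\emptyset\}. \]
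Each $\cF_v$ is nonempty as the topology is Hausdorff. We construct, for every $n$, a set $S_n\subseteq O$ of size $n$ such that $BS_n$ is admissible and $\cF_s$ shatters $S_n$. Start with $S_0=\emptyset$.

Given $S_n$, the family $\cF_z$ also shatters $S_n$, by $(*)$. For each $R\subseteq S_n$ choose $U_R\in\cF_s$ and $U'_R\in\cF_z$ which both meet $S_n$ in $R$. Since $s\in h(z)$, the set
\[ V=O\cap\bigcap_{R\subseteq S_n}\bigl(U_R\setminus\cl(U'_R)\bigr) \]
is a neighborhood of $s$. It is disjoint from $S_n$, as $U_\emptyset$ is. Lemma~\ref{lem:near} gives $y\in V$ with $BS_ny$ admissible. Let $S_{n+1}=S_n\cup\{y\}$. For every $R\subseteq S_n$ we have
\[ U_R\cap S_{n+1}=R\cup\{y\}\qquad\text{and}\qquad U'_R\cap S_{n+1}=R. \]
By $(*)$ applied to $BS_{n+1}$, the families $\cF_s$ and $\cF_z$ cut out the same subsets of $S_{n+1}$. Hence $\cF_s$ shatters $S_{n+1}$. This completes the construction and contradicts the bound.

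Finally assume (\textbf{Ex}), so that $x_0=x$. Take $U\in\cB$ with $z\in U$ and $s\notin\cl(U)$. Let $e$ be a parameter tuple for $U$, and let $e'$ be a basis of $e$ over $Bc$. By exchange $B'=Be'$ is admissible, and $e\in\acl(B'c)=\acl(B'xz)$. The intersection of the finitely many conjugates of $U$ over $B'xz$ has the form $\chi(M,z)$ with $\chi$ over $B'x$. It is an open neighborhood of $z$ whose closure omits $s$. By $(*)$, $\chi(M,s)$ is an open neighborhood of $s$. Lemma~\ref{lem:near} gives $y\in\chi(M,s)\setminus\cl(\chi(M,z))$ with $B'y$ admissible. This contradicts $(*)$.
\end{proof}

\subsection{Closed Graphs}
The following is our substitute for generic continuity.

\begin{Prop}\label{prop:closed}
Assume \textup{(\textbf{VC})} or \textup{(\textbf{Ex})}. Let $E\subseteq M^l$ and $f:E\tto M^k$ be $A$-definable. There is an $A$-definable open set $U\subseteq E$, containing every point of $E$ generic over $A$, such that $\gr(f|_U)$ is closed in $U\times M^k$. If $E$ is open then $U$ is dense in $E$.
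\end{Prop}

\begin{proof}
Let $\Gamma=\gr(f)$ and let $\pi:M^{l+k}\to M^l$ be the projection. Let $Z$ be the $A$-definable set of $u\in E$ such that the fiber of $\cl(\Gamma)$ over $u$ is $f(u)$. We show that each $c\in E$ generic over $A$ lies in $Z$. By Lemma~\ref{lem:grid} we may then take $U=\Int(Z)$. Density follows because every nonempty open set contains a tuple generic over $A$.

Let $z\notin f(c)$. Apply Proposition~\ref{prop:sep} in turn to each of the finitely many $s\in f(c)$. This gives $B\supseteq A$ over which $c$ is generic, and a $B$-definable open set $D'\ni(c,z)$ disjoint from $\{c\}\times f(c)$. Thus $c\notin\pi(\Gamma\cap D')$. By Lemma~\ref{lem:grid}, $c\notin\cl(\pi(\Gamma\cap D'))$, and so $(c,z)\notin\cl(\Gamma)$.
\end{proof}

\section{Cells and Frontiers}

A \textbf{cell} in $M^n$ is a set which, after permuting coordinates, is the graph of an $m$-correspondence $U\tto M^{n-l}$, where $U\subseteq M^l$ is open and the graph is closed in $U\times M^{n-l}$. This includes finite sets ($l=0$) and definable open sets ($l=n$).

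\begin{Prop}\label{prop:cells}
Assume \textup{(\textbf{VC})} or \textup{(\textbf{Ex})}. Every $A$-definable $X\subseteq M^n$ is a finite disjoint union of $A$-definable cells. In particular $X$ is a boolean combination of $A$-definable open sets.
\end{Prop}

\begin{proof}
We use induction on $\dim X$, computed over $A$. By compactness $X$ is a finite disjoint union of $A$-definable sets, each of which has a coordinate projection with finite fibers to some $M^l$, $l\le\dim X$. The sizes of the fibers are bounded, by saturation. So we may assume that $X$ is the graph of an $m$-correspondence $f:E\tto M^{n-l}$ with $l\le\dim X$.

Let $U$ be given by Proposition~\ref{prop:closed}. Then $\gr(f|_U)$ is a cell. Any other point $a\in X$ is algebraic over $A$ and an $l$-tuple of its coordinates which is not generic over $A$, so $\dim(a/A)<l$. The inductive hypothesis applies to $X\setminus\gr(f|_U)$. For the last claim, a cell is the intersection of its closure with the open set $U\times M^{n-l}$.
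\end{proof}

We now come to the main theorem. Its first part needs nothing beyond t-minimality.

\begin{Th}\label{th:frontier}
Let $X\subseteq M^n$ be nonempty and definable. Then
\[ \dim\partial X<\dpr X. \]
If $M$ is dp-minimal or \textup{(\textbf{Ex})} holds, then $\dim\partial X<\dim X$.
\end{Th}

\begin{proof}
Let $X$ be $A$-definable, let $a\in\partial X$, and put $l=\dim(a/A)$. After permuting coordinates, $a=(c,s)$ with $c\in M^l$ generic over $A$ and $s\in\acl(Ac)$. Let $\pi$ be the projection to the first $l$ coordinates. We first record:
\begin{enumerate}
\item[($\dagger$)] If $c$ is generic over $B\supseteq A$ and $D$ is a $B$-definable open set containing $a$, then $(c,z)\in X\cap D$ for some $z$.
\end{enumerate}
Indeed $c\in\cl(\pi(X\cap D))$, and Lemma~\ref{lem:grid} applies.

The first claim is trivial if $\dpr X$ is infinite, so we assume that $\dpr X$ is finite or that (\textbf{Ex}) holds. By ($\dagger$), $c\in\pi(X)$, so $\dpr(c/B)\le\dpr X$ for all $B\supseteq A$. Thus Proposition~\ref{prop:sep} is available over every $B\supseteq A$ over which $c$ is generic.

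We construct, for $\alpha<|L|^+$, an increasing chain of small sets $B_\alpha\supseteq A$ over which $c$ is generic, tuples $z_\alpha$, and $B_{\alpha+1}$-definable open sets $D_\alpha\ni a$, such that
\[ (c,z_\alpha)\in X\cap\bigcap_{\beta<\alpha}D_\beta\qquad\text{and}\qquad (c,z_\alpha)\notin D_\alpha. \]
Put $B_0=A$ and take unions at limits, which preserves genericity. Given $B_\alpha$, a suitable $z_\alpha$ exists by ($\dagger$) and saturation. As $a\notin X$ we have $z_\alpha\ne s$. Proposition~\ref{prop:sep} then provides $D_\alpha$, and we add its finitely many parameters to $B_\alpha$ to get $B_{\alpha+1}$. Let $B$ be the union of the $B_\alpha$, so $c$ is generic over $B$.

Infinitely many of the $D_\alpha$ are instances of a single $L$-formula. Pass to an increasing subsequence of these, indexed by $\omega$. We have $(c,z_i)\in D_j$ for $j<i$, and $(c,z_i)\notin D_i$. By Ramsey's theorem we may further assume that the truth value of $(c,z_i)\in D_j$ is the same for all $i<j$. If it is true, put $E_j=M^n\setminus D_j$ and $w_i=z_i$. If it is false, put $E_j=D_j\setminus D_{j+1}$ and $w_i=z_{i+1}$. In both cases the $E_j$ are uniformly definable over $B$, each $(c,w_i)$ lies in $X$, and
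\[ (c,w_i)\in E_j\iff i=j. \]

Let $I_1\times\dots\times I_l$ be a grid of realizations of $\tp(c/B)$. For each $c'$ in this grid and each $i<\omega$, an automorphism over $B$ produces a point $(c',w')\in X$ which lies in $E_j$ exactly when $j=i$. Hence the $l$ sequences $(\{v\in M^n:v_r=b\})_{b\in I_r}$, $1\le r\le l$, together with $(E_j)_{j<\omega}$, form an ict-pattern of depth $l+1$ in $X$. So $\dpr X>l$, which proves the first claim.

If $M$ is dp-minimal then $\dpr X=\dim X$. Suppose that (\textbf{Ex}) holds. The $z_\alpha$ are distinct, so the fiber $X_c$ is infinite and contains some $z\notin\acl(Ac)$. By exchange, $\dim X\ge\dim(c,z/A)>l$.
\end{proof}

In particular, if $\dpr M=r$ is finite then $\dim\partial X<r\dim X$ for nonempty definable $X$. A weakly o-minimal theory of a dense order without endpoints is t-minimal in the order topology, and is dp-minimal by \cite{DGL}. So it satisfies the frontier inequality. The theorem also gives closed graphs over arbitrary domains.

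\begin{Cor}
Suppose that $M$ is dp-minimal. Let $X$ be nonempty and definable, and let $f:X\tto M^k$ be a correspondence. There is a relatively open definable $X_0\subseteq X$ such that $\dim(X\setminus X_0)<\dim X$ and $\gr(f|_{X_0})$ is closed in $X_0\times M^k$.
\end{Cor}

\begin{proof}
Let $Y$ be the image of $\partial\gr(f)$ under the projection forgetting the last $k$ coordinates, and put $X_0=X\setminus\cl(Y)$. Dimension is dp-rank, so two applications of Theorem~\ref{th:frontier} give
\[ \dim\cl(Y)=\dim Y\le\dim\partial\gr(f)<\dim\gr(f)=\dim X. \qedhere \]
\end{proof}

We have not determined whether dp-rank can be replaced by burden in Theorem~\ref{th:frontier}.

\section{Two Examples}

We first show that the continuity and decomposition theorems of \cite{SW} cannot be recovered by a better choice of topology. We use two facts about trees.
\begin{itemize}
\item Let $\mathbb T$ be the Fra\"iss\'e limit of the finite meet-trees. Its theory eliminates quantifiers in $\{\le,\wedge\}$. It is axiomatized by saying that each set $\{x:x\le a\}$ is dense with no least element, and that there are infinitely many open cones above each point \cite[Section 2.3.1]{Guide}.
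\item Any tree expanded by unary predicates is dp-minimal \cite[Section 4]{Sim}.
\end{itemize}

\begin{Prop}\label{prop:tree}
There is a one-sorted dp-minimal t-minimal theory with the following property. For every definable topology making it t-minimal, there is a definable function from a nonempty open subset of $M$ to $M$ which is nowhere continuous and whose graph is infinite and discrete.
\end{Prop}

An infinite discrete set is not a finite union of graphs of continuous correspondences on open sets, since each such graph is finite or has no isolated points.

\begin{proof}
Form a tree $S$ from a copy of $(\mathbb Q,\le)$, called the spine, by attaching countably many copies of $\mathbb T$ as new open cones above each spine point. Then $S$ satisfies the axioms above. Let $\rho(x)$ be the largest spine point below or equal to $x$. Let $M_0$ be the disjoint union of copies $S_n,S_n'$ of $S$, $n<\omega$, with $\le$ the union of their orders. Let $R_n$ relate the spine point $q$ of $S_n$ to the spine point $-q$ of $S_n'$. We take $T=\operatorname{Th}(M_0,\le,(R_n)_{n<\omega})$.

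\smallskip
\emph{The theory is dp-minimal.} Define a new order $\preceq$ on $M_0$ as follows. Keep the order on each $S_n$. Cut the spine of $S'_n$ into its points, and place the point $-q$, with the copies of $\mathbb T$ attached to it, immediately above the spine point $q$ of $S_n$ as a new cone. Adjoin a root to obtain a tree. Add predicates for each $S_n$, for $S'=\bigcup_nS_n'$, and for the union of the spines.

For $y\in S'$, the point $\rho(y)$ is the unique spine point of $S'$ which is $\preceq y$. Write $y^-$ for the immediate $\preceq$-predecessor of $\rho(y)$. The map $y\mapsto y^-$ is definable, and hence so is each $R_n$. Outside $S'$ the orders $\le$ and $\preceq$ agree. For $x,y\in S'$ we have $x\le y$ if and only if $x\preceq y$, or $x$ is a spine point and $y^-\preceq x^-$. So $M_0$ is a reduct of the structure induced on a definable subset of a colored tree, and is dp-minimal.

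\smallskip
\emph{The theory is t-minimal.} The sets $(b,a]=\{x:b<x\le a\}$, $b<a$, form a basis for a Hausdorff topology without isolated points. Let $A\subseteq M_0$ be finite, and let $\hat A$ be its closure under $\rho$, meets, and the bijections $R_n$ and their inverses. Then $|\hat A|\le4|A|$. We claim that for each $a\notin\hat A$, some $(b,a]$ lies in the orbit of $a$ over $A$.

Suppose that $a$ is on a spine, and choose an open interval of that spine which contains $a$ and misses $\hat A$. Any order automorphism of this interval extends to an automorphism of $M_0$ over $A$: reflect it on the paired spine and carry the attached cones along. This proves the claim for $a$.

Suppose instead that $a$ lies in an attached copy $C$ of $\mathbb T$. Choose $b\in C$ with $b<a$ and $b\ge a\wedge x$ for all $x\in\hat A\cap C$ such that $x\not\ge a$. As $\hat A\cap C$ is closed under meets and omits $a$, all points of $(b,a]$ have the same quantifier-free type over $\hat A\cap C$ in $C$. So they are conjugate by automorphisms of $C$ over $\hat A\cap C$, and these extend to $M_0$ by the identity.

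By the claim, every $A$-definable $D\subseteq M_0$ satisfies $|D\setminus\Int(D)|\le4|A|$. These bounds are first order, so (\textbf{Inf}) holds in every model.

\smallskip
\emph{No topology gives continuity.} Work in the monster model, and let $\sigma$ be any definable topology making $T$ t-minimal. Its basis is defined over a finite set $A$ in some $L_0=\{\le,R_0,\dots,R_{m-1}\}$. Choose $n\ge m$ such that $A$ misses $S_n\cup S_n'$. (These sets are definable from $\le$ and $R_n$.) In the $L_0$-reduct, $S_n$ is a pure model of $\operatorname{Th}(\mathbb T)$ which is unrelated to the rest of the structure.

Let $c\in S_n$. By quantifier elimination and back-and-forth, all $a<c$ have the same $L_0$-type over $Ac$. The set of points of $\{x:x\le c\}$ outside its $\sigma$-interior is finite and $L_0$-definable over $Ac$, so it contains no $a<c$. Each $a\in S_n$ is the meet of two points $c_1,c_2>a$. Hence $\{x:x\le a\}$ is a $\sigma$-neighborhood of $a$. The same holds in $S_n'$.

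It follows that the spine of $S_n$ is $\sigma$-open. Since $R_n$ reverses the order, if $(a,a')\in R_n$ then the neighborhood $\{x:x\le a\}\times\{x:x\le a'\}$ meets $R_n$ only in $(a,a')$. So $R_n$ is discrete. As $\sigma$ has no isolated points, the function with graph $R_n$ is nowhere continuous.
\end{proof}

Our second example shows that Proposition~\ref{prop:closed}, and hence Proposition~\ref{prop:sep}, does not follow from t-minimality alone.

\begin{Prop}\label{prop:ip}
There is a one-sorted t-minimal theory with a definable involution $F$ of a nonempty open set $P\subseteq M$ such that $\partial\gr(F)$ contains the diagonal of $P$. In particular, $\gr(F|_U)$ is not closed in $U\times M$ for any nonempty open $U\subseteq P$.
\end{Prop}

\begin{proof}
Consider finite structures consisting of a set of points, a fixed-point-free involution $F$ of that set, a nontrivial boolean algebra, and a membership relation which assigns an ultrafilter to each point. For $b$ in the algebra put $e(b)=\{p\in b:F(p)\notin b\}$. Call an extension \textbf{strong} if it adds no point to any old $e(b)$. Equivalently, each new pair $\{p,F(p)\}$ lies in a single old atom.

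Two strong extensions $K_1,K_2$ of $K$ can be amalgamated as follows. Take the disjoint union of their points over those of $K$. As atoms take the pairs of an atom of $K_1$ and an atom of $K_2$ lying below the same atom of $K$. Each point of $K$ already determines such a pair. A new pair $\{p,F(p)\}$ of $K_1$ lies in one atom of $K$, and we put both points in one atom of $K_2$ below it. New pairs of $K_2$ are treated symmetrically. The result is a strong extension of both $K_1$ and $K_2$.

The structure with no points and the two-element algebra is strong in all others. So there is a Fra\"iss\'e limit $\mathcal U$, in which isomorphisms between finite strong substructures extend to automorphisms. Let $P$ be its set of points and put $Q=\{b:|e(b)|=1\}$. Any $n$ elements of $P\cup Q$ lie in a strong substructure with at most $2n$ points and $2^n$ atoms. Hence $\operatorname{Aut}(\mathcal U)$ is oligomorphic on $P\cup Q$.

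Let $K$ be a finite strong substructure of $\mathcal U$ and let $\alpha$ be an atom of $K$. The extension property and homogeneity give the following.
\begin{enumerate}
\item If $p\in\alpha$ is a point of $K$, then there is $b\in Q$ with $b\le\alpha$ and $e(b)=\{p\}$ which contains no other point of $K$.
\item The atom $\alpha$ contains infinitely many pairs $\{q,F(q)\}$.
\item The points of $\alpha$ outside $K$ form a single orbit over $K$.
\end{enumerate}
By (1) and (2), $Q$ is a basis for a Hausdorff topology on $P$ without isolated points, and every element of the algebra is open. By (2), every neighborhood of any $p\in P$ contains a pair $\{q,F(q)\}$. Thus $(p,p)\in\partial\gr(F)$.

Now let $M_0=P\sqcup(Q\times\mathbb Q)$. Equip it with $F$, the relation $p\in b$ between $p$ and $(b,r)$, and the partial order which makes each $\{b\}\times\mathbb Q$ a copy of $(\mathbb Q,<)$. As a basis take the subsets of $P$ given by $Q$, together with the open intervals in these copies. The automorphism group of $M_0$ is oligomorphic, so $M_0$ is $\aleph_0$-categorical. Over a finite set of parameters, all but finitely many points have a neighborhood contained in their orbit. On $P$ this is (3), and on $Q\times\mathbb Q$ it follows by moving points within a single copy of $\mathbb Q$. So (\textbf{Inf}) holds in $M_0$, and hence in every model as $M_0$ is saturated.
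\end{proof}

\end{document}
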